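# The Hilbert–Kunz functions of the ADE surface singularities from a 2×2 determinant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Brinkmann's formulas for the Hilbert–Kunz functions of the two-dimensional rings of type ADE, for every prime and every Frobenius power. Cramer's rule and the equality of row rank and column rank express the Hilbert–Kunz function through the ordinary Hilbert function. The only other ingredients are Klein's identities between binary forms.

## 1. Introduction

Let $k$ be a field of characteristic $p>0$, and let $q=p^e$ with $e\ge 0$. For $R=k[X,Y,Z]/(F)$ put
$$\operatorname{HK}(q)=\dim_k R/(X^q,Y^q,Z^q).$$
This number does not change if $R$ is localized or completed at $(X,Y,Z)$. The rings of type ADE are defined by the following equations.

| Type | $F$ | Bad primes |
|---|---|---|
| $A_{N-1}$, $N\ge1$ | $X^N-YZ$ | none |
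| $D_{n+2}$, $n\ge2$ | $X^2+Y^{n+1}+YZ^2$ | $2$ |
| $E_6$ | $X^2+Y^3+Z^4$ | $2,3$ |
| $E_7$ | $X^2+Y^3+YZ^3$ | $2,3$ |
| $E_8$ | $X^2+Y^3+Z^5$ | $2,3,5$ |

All other primes are called *good*.

**Theorem 1** (Kunz [Ku] in type A, Brinkmann [Br] in types D and E). *If $p$ is bad and $e\ge1$, then $\operatorname{HK}(q)=2q^2$. In all other cases $\operatorname{HK}(q)$ is as follows, where $r$ denotes a least nonnegative residue:*

$$
\begin{array}{lll}
A_{N-1}: & \left(2-\frac1N\right)q^2-r+\frac{r^2}{N}, & r=q \bmod N;\\[4pt]
D_{n+2}: & \left(2-\frac1{4n}\right)q^2-\frac{r+1}2+\frac{r^2}{4n}, & r=q\bmod 2n;\\[4pt]
E_6: & \left(2-\frac1{24}\right)q^2-\frac{23}{24}; &\\[4pt]
E_7: & \left(2-\frac1{48}\right)q^2-\frac{47}{48} & \text{if } q\equiv\pm1 \pmod 8,\\[4pt]
 & \left(2-\frac1{48}\right)q^2-\frac{71}{48} & \text{if } q\equiv\pm3 \pmod 8;\\[4pt]
E_8: & \left(2-\frac1{120}\right)q^2-\frac{119}{120} & \text{if } q\equiv\pm1 \pmod{10},\\[4pt]
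 & \left(2-\frac1{120}\right)q^2-\frac{191}{120} & \text{if } q\equiv\pm3 \pmod{10}.
\end{array}
$$

In [Br] the second cases of $E_7$ and $E_8$ are stated equivalently as follows: $e$ is odd, and $p\equiv\pm5,\pm11\pmod{24}$, respectively $p\equiv\pm7,\pm13\pmod{30}$.

### Previous proofs

Watanabe and Yoshida [WY] found the leading coefficients. For a given prime, the diagonal equations $E_6$ and $E_8$ can be treated by the algorithm of Han and Monsky [HM].

Brinkmann's proof of the full theorem identifies the syzygy modules of $(X^q,Y^q,Z^q)$. It uses the classification of maximal Cohen–Macaulay modules by matrix factorizations, computer-assisted tables of their pull-backs, Han's theorem on syzygy gaps, and Riemann–Roch.

The shortest earlier route I know goes through the F-signature function, in four steps.

1. Identify $R$ with the invariant ring $k[u,v]^G$ of a finite group $G\subset \mathrm{SL}_2(k)$.
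2. By Huneke and Leuschke [HL], $2q^2-\operatorname{HK}(q)$ is the number of free summands of $R^{1/q}$.
3. By Smith and Van den Bergh [SV] and the Auslander correspondence, this is the multiplicity of the trivial representation in a Frobenius twist of $k[u,v]/(u^q,v^q)$.
4. Evaluate this multiplicity with Brauer characters.

Caminata and De Stefani [CD] carry out steps 3 and 4 for general quotient singularities. They assume $p\nmid |G|$, which excludes $D_{n+2}$ for the good primes dividing $n$. To treat those primes in the same way, one must pass to non-reduced group schemes (see [Ha]).

### What is new

The contribution of this note is a direct, elementary proof of the following formula, and through it of all of Theorem 1. Give $S=k[u,v]$ its standard grading. A *form* is a homogeneous element of $S$, possibly zero.

**Theorem 2.** *Let $y,z$ be coprime nonconstant forms, not both linear. Write*
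$$y=au+bv,\qquad z=cu+dv,$$
*with forms $a,b$ of degree $\deg y-1$ and $c,d$ of degree $\deg z-1$. Put*
$$x=ad-bc.$$
*Suppose that $x$ is a root of a monic quadratic polynomial over $k[y,z]$. Then $k[y,z]$ is a polynomial ring, the graded ring $R=k[x,y,z]\subseteq S$ is free over it with basis $1,x$, and for every $q=p^e$*
$$\dim_k R/(x^q,y^q,z^q)R\;=\;2q^2-\dim_kR_{q-1}-2\sum_{i<q-1}\dim_kR_i. \tag{1}$$

Klein's forms put every ADE ring into this shape in every good characteristic, including type $D_{n+2}$ with $p\mid n$. We never need to know that $R$ is a ring of invariants. The proof uses no groups, module decompositions, F-signature or sheaves, and no result from the papers above.

Some of the ideas have antecedents. Comparing $(x^q,y^q,z^q)$ with $(y^q,z^q)$ is the device of [HL]. Sannai and Watanabe [SW] used Gorenstein symmetry to bound the F-signature from above. They observed, from the known values, that their bound is attained by rational double points. Formula (1) is an exact version of that observation for each $q$. The same symmetry is used by Pande [Pa]. Lemma 3 below is a hands-on substitute for two standard facts: the flatness of Frobenius on $S$, and the description of the socle of a complete intersection by a determinant [Wi].

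## 2. Proof of Theorem 2

Note that $\deg x=\deg y+\deg z-2>0$.

**Lemma 3.** *If $g$ is a form of degree less than $q$ and $gx^q\in(y^q,z^q)S$, then $g=0$.*

*Proof.* Write $gx^q=\alpha y^q+\beta z^q$ with forms $\alpha,\beta$ of the appropriate degrees. Cramer's rule gives $ux=dy-bz$ and $vx=az-cy$, so
$$u^qx^q=d^qy^q-b^qz^q,\qquad v^qx^q=a^qz^q-c^qy^q.$$
Multiply the equation for $gx^q$ by $u^q$ and by $v^q$, and substitute:
$$(gb^q+\beta u^q)\,z^q=(gd^q-\alpha u^q)\,y^q,$$
$$(ga^q-\beta v^q)\,z^q=(gc^q+\alpha v^q)\,y^q.$$
Since $y$ and $z$ are coprime, $y^q$ divides both $gb^q+\beta u^q$ and $ga^q-\beta v^q$. These are forms of degree $\deg g+q(\deg y-1)<q\deg y$, so both vanish. Therefore
$$gy^q=u^q(ga^q-\beta v^q)+v^q(gb^q+\beta u^q)=0,$$
and $g=0$. ∎

**The basis $1,x$.** Coprime nonconstant forms are algebraically independent, so $P=k[y,z]$ is a polynomial ring. By hypothesis $R=P+Px$.

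Lemma 3 with $q=1$ and $g=1$ shows that $x\notin(y,z)S$. As $\deg x>0$, it follows that $x\notin P$. Since $x$ is integral over the integrally closed ring $P$, it does not lie in the fraction field of $P$ either. Hence $R=P\oplus Px$.

**A perfect pairing.** The graded algebra $\Lambda=R/(y^q,z^q)R$ therefore has the basis
$$x^\varepsilon y^iz^j\qquad(\varepsilon\in\{0,1\},\quad 0\le i,j<q),$$
and $\dim_k\Lambda=2q^2$. Its top component is spanned by $\omega=xy^{q-1}z^{q-1}$, which has degree
$$\sigma=\deg x+(q-1)(\deg x+2)=q\deg x+2q-2.$$

Every multiplication pairing $\Lambda_i\times\Lambda_{\sigma-i}\to\Lambda_\sigma=k\omega$ is perfect. To see this, let $g=g_0+g_1x$ be nonzero and homogeneous, with $g_0,g_1\in P/(y^q,z^q)$. If a monomial $y^\mu z^\nu$ occurs in $g_1$, then $g\,y^{q-1-\mu}z^{q-1-\nu}$ is a nonzero multiple of $\omega$. If $g_1=0$, apply the same argument to $xg=g_0x$.

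**The rank of $x^q$.** For $i\in\mathbb Z$ let $\rho_i$ be the rank of the multiplication map
$$x^q\colon\Lambda_i\longrightarrow\Lambda_{i+q\deg x}.$$
Under the pairings above, its transpose is multiplication by $x^q$ on $\Lambda_{\sigma-i-q\deg x}=\Lambda_{2q-2-i}$. Hence
$$\rho_i=\rho_{2q-2-i}\quad\text{for all } i.$$
For $i<q$, Lemma 3 shows that the composite $R_i\twoheadrightarrow\Lambda_i\xrightarrow{\,x^q\,}\Lambda$ is injective. Hence
$$\rho_i=\dim_kR_i\quad\text{for } i\le q-1.$$
Together these give
$$\dim_k x^q\Lambda=\sum_i\rho_i=\dim_kR_{q-1}+2\sum_{i<q-1}\dim_kR_i .$$
Since $R/(x^q,y^q,z^q)R=\Lambda/x^q\Lambda$, this proves (1). ∎

## 3. The ADE rings satisfy Theorem 2

Extending $k$ does not change $\operatorname{HK}(q)$, so we assume from now on that $k$ is algebraically closed. In this section $p$ is good.

Up to sign, Klein's octahedral and icosahedral forms [Kl, Part I, Chapter II] are
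$$
\begin{aligned}
\varphi&=uv(u^4-v^4),\\
W&=u^8+14u^4v^4+v^8,\\
\chi&=u^{12}-33u^8v^4-33u^4v^8+v^{12},\\[3pt]
f&=uv(u^{10}+11u^5v^5-v^{10}),\\
H&=u^{20}-228u^{15}v^5+494u^{10}v^{10}+228u^5v^{15}+v^{20},\\
T&=u^{30}+v^{30}+522(u^{25}v^5-u^5v^{25})-10005(u^{20}v^{10}+u^{10}v^{20}).
\end{aligned}
$$
They satisfy the following classical identities in $\mathbb Z[u,v]$, where subscripts denote partial derivatives:
$$W_u\varphi_v-W_v\varphi_u=8\chi,\qquad H_uf_v-H_vf_u=20\,T, \tag{2}$$
$$\chi^2=W^3-108\varphi^4,\qquad T^2=H^3+1728f^5. \tag{3}$$
All four are checked by expanding; see the Appendix.

Choose $y$ and $z$ according to this table.

| Type | $y$ | $z$ | $x=ad-bc$ | Relation |
|---|---|---|---|---|
| $A_{N-1}$ | $uv$ | $u^N+v^N$ | $v^N$ | $x(z-x)=y^N$ |
| $D_{n+2}$ | $u^2v^2$ | $u^{2n}+v^{2n}$ | $\frac12uv(v^{2n}-u^{2n})$ | $4x^2=yz^2-4y^{n+1}$ |
| $E_6$ | $W$ | $\varphi$ | $\chi/6$ | $36x^2=y^3-108z^4$ |
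| $E_7$ | $\varphi^2$ | $W$ | $-\varphi\chi/6$ | $36x^2=yz^3-108y^3$ |
| $E_8$ | $H$ | $f$ | $T/12$ | $144x^2=y^3+1728z^5$ |

The coefficients $a,b,c,d$ are chosen as follows.

- In type A, take $(a,b,c,d)=(v,\,0,\,u^{N-1},\,v^{N-1})$.
- In type D, take $(a,b,c,d)=(\tfrac12uv^2,\,\tfrac12u^2v,\,u^{2n-1},\,v^{2n-1})$.
- In type E, the degrees of $y$ and $z$ are invertible in $k$. By Euler's formula we may take $(a,b)=(y_u,y_v)/\deg y$ and $(c,d)=(z_u,z_v)/\deg z$.

The last two columns of the table are immediate in types A and D. In type E they follow from (2) and (3).

In each row, $y$ and $z$ have no common zero on $\mathbb P^1$, so they are coprime. Indeed, none of $u^N+v^N$, $u^{2n}+v^{2n}$, $W$, $H$ vanishes at a point with $uv=0$. At the other zeros of $\varphi$ we have $u^4=v^4$, so $W=16u^8\ne0$. At the other zeros of $f$ we have $u^{10}-v^{10}=-11u^5v^5$, so
$$H=(u^{10}-v^{10})^2-228\,u^5v^5(u^{10}-v^{10})+496\,u^{10}v^{10}=5^5u^{10}v^{10}\neq0.$$

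Thus Theorem 2 applies. Since $1,x$ is a basis over the polynomial ring $k[y,z]$, the listed relation generates all relations among $x,y,z$.

In type A the relation becomes $F$ on setting $(X,Y,Z)=(y,x,z-x)$. In types D and E its three coefficients are nonzero in $k$, so it becomes $F$ after rescaling the variables. These linear changes preserve the ideal generated by the $q$-th powers of the variables.

Consequently **formula (1) computes $\operatorname{HK}(q)$ for every ADE ring in every good characteristic.** The dimensions in (1) are the coefficients of the Hilbert series
$$h_R(t)=\frac{1+t^{\deg x}}{(1-t^{\deg y})(1-t^{\deg z})}. \tag{4}$$

## 4. Proof of Theorem 1

For $e=0$ every formula in the theorem gives $1=\operatorname{HK}(1)$. So let $e\ge1$.

### Bad primes

Write $F=X^2+Q(Y,Z)$.

- If $p=2$, then $X^2=-Q\in(Y^2,Z^2)$.
- If $p=3$ and the type is E, then $X^3=-XQ\in(Y^3,Z^3)$.
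- If $p=5$ and the type is $E_8$, then $X^5=X(Y^3+Z^5)^2\in(Y^5,Z^5)$.

In each case $X^q\in(Y^q,Z^q)R$, and so $\operatorname{HK}(q)=\dim_kR/(Y^q,Z^q)=2q^2$.

### Good primes

Define a linear functional on power series by
$$L\Big(\sum_i c_it^i\Big)=c_{q-1}+2\sum_{i<q-1}c_i .$$
By (1) we have $\operatorname{HK}(q)=2q^2-L(h_R)$. It remains to evaluate $L(h_R)$.

**Type A.** The Hilbert series of $A_{N-1}$ is
$$h_N:=\frac{1+t^N}{(1-t^2)(1-t^N)}=\sum_{j\in\mathbb Z}\frac{t^{N|j|}}{1-t^2}.$$
For $i\ge 0$, counting terms gives $L\big(t^i/(1-t^2)\big)=\max(q-i,0)$, whatever the parity of $q-i$. Write $q=JN+r$ with $0\le r<N$. Then
$$L(h_N)=\sum_{|j|\le J}(q-N|j|)=NJ^2+2Jr+r=\frac{q^2}{N}+\delta_N,\qquad \delta_N:=\frac{r(N-r)}N. \tag{5}$$
This is the asserted formula in type A.

**Types D and E.** Put $(l,m)=(2,n),(3,3),(3,4),(3,5)$ for $D_{n+2},E_6,E_7,E_8$ respectively. The series (4) then has the classical decomposition
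$$h_R=\tfrac12\,(h_4+h_{2l}+h_{2m}-h_2). \tag{6}$$
This is an identity of rational functions, verified in the Appendix.

Since $q$ is odd, $\delta_2=\frac12$ and $\delta_4=\frac34$. Applying $L$ to (6) and using (5), we obtain one formula for all these types:
$$\operatorname{HK}(q)=2q^2-\frac14\Big(\frac1l+\frac1m-\frac12\Big)q^2-\Big(\frac18+\frac{\delta_{2l}+\delta_{2m}}2\Big). \tag{7}$$
The coefficient $\frac14\left(\frac1l+\frac1m-\frac12\right)$ equals $\frac1{4n},\frac1{24},\frac1{48},\frac1{120}$ respectively.

In type $D_{n+2}$, with $r=q\bmod 2n$, the last bracket of (7) is
$$\frac18+\frac38+\frac{r(2n-r)}{4n}=\frac{r+1}2-\frac{r^2}{4n}.$$

In type E we have $q\equiv\pm1\pmod 6$, so $\delta_6=\frac56$ and the last bracket is $\frac{13}{24}+\frac12\delta_{2m}$. Its values are as follows.

| Type | Residue of $q$ | $\delta_{2m}$ | Last bracket of (7) |
|---|---|---|---|
| $E_6$ | $\pm1 \bmod 6$ | $5/6$ | $23/24$ |
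| $E_7$ | $\pm1\bmod 8$ | $7/8$ | $47/48$ |
| $E_7$ | $\pm3\bmod 8$ | $15/8$ | $71/48$ |
| $E_8$ | $\pm1\bmod 10$ | $9/10$ | $119/120$ |
| $E_8$ | $\pm3\bmod 10$ | $21/10$ | $191/120$ |

These are all the residues that occur for good $p$. Theorem 1 is proved. ∎

## Appendix: checking the classical identities

**Identities (2).** Differentiating, and dividing by $8$ and $20$ respectively, turns the left sides into
$$(u^7+7u^3v^4)(u^5-5uv^4)-(7u^4v^3+v^7)(5u^4v-v^5)$$
and, with $\theta=v^5/u^5$,
$$u^{30}\Big[(1-171\theta+247\theta^2+57\theta^3)(1+66\theta-11\theta^2)-\theta(-57+247\theta+171\theta^2+\theta^3)(11+66\theta-\theta^2)\Big].$$
These expand to $\chi$ and $T$.

**Identities (3).** Divide the first identity by $(uv)^{12}$ and put $s=(u^4-v^4)^2/(uv)^4$. It becomes
$$(s+4)(s-32)^2=(s+16)^3-108s^2.$$
Both sides equal $s^3-60s^2+768s+4096$.

Divide the second by $(uv)^{30}$ and put $s=(u^{10}-v^{10})/(uv)^5$. It becomes
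$$(s^2+4)(s^2+522s-10004)^2=(s^2-228s+496)^3+1728(s+11)^5.$$
Both sides equal
$$s^6+1044s^5+252480s^4-10440000s^3+101089920s^2-41776704s+400320064.$$

**Identity (6).** With $\tau=t^2$, the right side of (6) is
$$\frac1{1-\tau}\left(\frac1{1-\tau^m}+\frac{\tau^l}{1-\tau^l}-\frac{\tau}{1-\tau^2}\right).$$
For $(l,m)=(2,n)$ this equals $\dfrac{1+\tau^{n+1}}{(1-\tau^2)(1-\tau^n)}$, which is (4) for $D_{n+2}$. For $l=3$ it equals
$$\frac{1-\tau^2-\tau^3+\tau^{m+1}+\tau^{m+2}-\tau^{m+4}}{(1-\tau^2)(1-\tau^3)(1-\tau^m)}.$$
For $m=3,4,5$ the numerator is, respectively,
$$\frac{(1-\tau^3)(1+\tau^6)}{1+\tau^2},\qquad \frac{(1-\tau^2)(1+\tau^9)}{1+\tau^3},\qquad \frac{(1-\tau^2)(1+\tau^{15})}{(1+\tau^3)(1+\tau^5)}.$$
The quotient is therefore
$$\frac{1+\tau^6}{(1-\tau^4)(1-\tau^3)},\qquad \frac{1+\tau^9}{(1-\tau^6)(1-\tau^4)},\qquad \frac{1+\tau^{15}}{(1-\tau^{10})(1-\tau^6)},$$
which is (4) for $E_6$, $E_7$, $E_8$.
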